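# Minimal supersolutions of BSDEs without normalization, convexity or monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heyne, Kupper and Mainberger proved that a Brownian BSDE with a nonnegative lower semicontinuous generator has a minimal supersolution, provided that it has some supersolution and that $g(y,0)=0$. We remove the normalization and put no assumption in its place. We also allow an arbitrary filtration, a local martingale driver with jumps, a discontinuous clock, an obstacle, one-sided semicontinuity in $y$, and a quadratic lower bound in place of positivity. For Brownian generators $g=g(z)$, our conditions are necessary as well as sufficient.

## 1. Introduction

Let $W$ be a Brownian motion. A supersolution with generator $g$ and terminal value $\xi$ is a pair $(Y,Z)$ with
$$Y_s-\int_s^t g_u(Y_u,Z_u)\,du+\int_s^t Z_u\,dW_u\ge Y_t\quad(s\le t),\qquad Y_T\ge\xi,$$
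where $\int Z\,dW$ is required to be a supermartingale. Suppose that a supersolution exists, that $\xi^-\in L^1$, and that $g$ is $[0,\infty]$-valued and lower semicontinuous (lsc) in $(y,z)$.

**Known results.** In the Brownian filtration, a minimal supersolution is known to exist under each of the following additional hypotheses.

* $g$ is convex in $z$ and monotone in $y$ (Drapeau, Heyne and Kupper [5]).
* $g$ is jointly convex (Drapeau, Kupper, Rosazza Gianin and Tangpi [6]).
* $g(y,0)=0$ or, more generally, the ordinary differential equation associated with $g(\cdot,0)$ is locally solvable (Heyne, Kupper and Mainberger [9]).

In [5, 9], positivity is also relaxed to an affine lower bound in $z$. Peng [14] treats nonconvex constraints for Lipschitz generators and square integrable data. Continuous local martingale drivers are considered in [9], assuming that all martingales are continuous, and by Elmansouri and El Otmani [7] in a general filtration. The latter paper also proves stability results and a monotone limit theorem, which it applies to nonconvex constraints. For drivers with jumps, the classical related result is the optional decomposition under convex constraints of Föllmer and Kramkov [8].

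**What is new.** To my knowledge, the following results are new.

1. None of the three additional hypotheses is needed (Corollary 2).
2. Existence holds for every finite-dimensional càdlàg local martingale driver, in any filtration, under a quadratic lower bound that is local in $y$ (Theorem 1).
3. Monotone stability holds without convexity or monotonicity of the generators, and gives a criterion for a supersolution to exist (Theorem 3).
4. For Brownian generators $g(z)$, we determine exactly when minimal supersolutions always exist (Theorem 4).

For example, let $g(y,z)=(2+\sin y)z^4$ for $z\in\mathbb Z\setminus\{0\}$, and $g=+\infty$ otherwise. This generator satisfies none of the three additional hypotheses, and it is not Lipschitz on its domain. Corollary 2 applies to it for every integrable $\xi\le W_T+\mathrm{const}$, since $Z\equiv1$ gives a supersolution.

**Method.** The proof in [5] takes convex combinations of controls. The proof in [9] constructs a uniformly convergent minimizing sequence. We show instead that the controls of any monotone sequence of supersolutions converge pointwise along a predictable subsequence.

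Several ingredients are borrowed. The estimate in Step 3 below is a stochastic version of the truncation argument of Boccardo and Murat [1]; convergence of controls in measure also underlies [14]. Random subsequences are used as in Kabanov and Stricker [11], and null directions are projected out as in Czichowsky and Schweizer [3]. The limits of $Y^n$ and $Y^n_-$ are tracked separately, as in Czichowsky and Schachermayer [2]. The exponential change of variable is standard for quadratic BSDEs [12].

## 2. Setting and results

Fix $T<\infty$ and a filtration $(\mathcal F_t)_{t\le T}$ satisfying the usual conditions, with $\mathcal F_0$ trivial. "Locally" refers to increasing sequences of stopping times $\tau_j\le T$ with $P(\tau_j=T)\to1$. An *increasing process* is adapted, càdlàg, finite and nondecreasing. We write $H\bullet X=\int_{(0,\cdot]}H\,dX$, and $X^c$ for the continuous martingale part of a semimartingale $X$. Standard semimartingale theory is used as in [10, 13, 15].

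Let $M$ be an $\mathbb R^d$-valued càdlàg local martingale. Let $\mathcal L(M)$ be the set of predictable $Z$ for which $(\int Z^\top d[M]\,Z)^{1/2}$ is locally integrable. For such $Z$, the integral $Z\bullet M$ is a local martingale. A predictable $\theta$ is *null* if $\int_0^T\theta^\top d[M]\,\theta=0$, that is, if $\theta\in\mathcal L(M)$ and $\theta\bullet M=0$.

Let $C$ be a predictable increasing process with $C_0=0$. A *generator* is a map
$$g:\Omega\times(0,T]\times\mathbb R\times\mathbb R^d\to(-\infty,\infty]$$
such that $g(U,Z)$ agrees $P\otimes dC$-a.e. with a predictable process whenever $U$ and $Z$ are predictable.

A *supersolution* is a pair $(Y,Z)$, with $Y$ adapted and càdlàg and $Z\in\mathcal L(M)$, such that $\int_0^T|g(Y_-,Z)|\,dC<\infty$ and
$$Y_s-\int_{(s,t]}g_u(Y_{u-},Z_u)\,dC_u+\int_{(s,t]}Z_u\,dM_u\ \ge\ Y_t\qquad(0\le s\le t\le T).$$

We assume $d\langle M^c\rangle=c\,dC$ for a predictable positive semidefinite matrix process $c$. This loses no generality: replace $C$ by $C'=C+\operatorname{tr}\langle M^c\rangle$ and $g$ by $g\,dC/dC'$, with $0\cdot\infty=0$.

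The *Brownian case* is $M=W$ and $C_t=t$. There $Y_-=Y$ a.e., and progressive processes agree a.e. with predictable ones. So the setting of [5, 9] is included.

We use three conditions.

* **(LSC)** For all $(\omega,t)$, $g(y,z)\le\liminf_k g(y_k,z_k)$ whenever $z_k\to z$ and $(y_k)$ is nonincreasing with limit $y$.
* **(QB)** For each $R\in\mathbb N$ there are a constant $\kappa_R\ge0$ and a predictable $\alpha^R\ge0$ with $\alpha^R\bullet C_T<\infty$ a.s., such that
$$g(y,z)\ge-\alpha^R-\kappa_R\,z^\top cz\qquad(|y|\le R,\ z\in\mathbb R^d).$$
* **(NULL)** For each null $\theta$, it holds $P\otimes dC$-a.e. that $g(y,z+\theta)=g(y,z)$ for all $(y,z)$.

Condition (NULL) is automatic in the Brownian case. It cannot be dropped for degenerate drivers: if $M=0$, $C_t=t$, $g(z)=e^z$ and $\xi=0$, then $\inf Y_0=0$ is not attained.

An *obstacle* is a real adapted càdlàg process $L$ such that $\sup_{s\le\cdot}L_s^-$ is locally integrable. It encodes both the terminal condition and admissibility. Let $\mathcal S(L,g)$ be the set of supersolutions with $Y\ge L$. An element $(Y,Z)$ of a set of supersolutions is *minimal* if $Y\le Y'$, up to evanescence, for every $(Y',Z')$ in the set. Then $Y$ is unique, and $Y_t=\operatorname{ess\,inf}Y'_t$ for each $t$.

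**Theorem 1.** *Let $g$ satisfy (LSC), (QB) and (NULL), and let $L$ be an obstacle. If $\mathcal S(L,g)\neq\emptyset$, it has a minimal element $(Y,Z)$. If $M$ is continuous, $Z$ is unique up to a null process.*

For a real $\mathcal F_T$-measurable $\xi$, let $\mathcal A(\xi,g)$ be the set of supersolutions such that $Y_T\ge\xi$ and $Z\bullet M$ is a supermartingale.

**Corollary 2.** *Let $g\ge0$ satisfy (LSC) and (NULL), and let $\xi^-\in L^1$. If $\mathcal A(\xi,g)\ne\emptyset$, it has a minimal element. In particular, the main theorem of [9], including uniqueness of the control, holds without its normalization hypothesis.*

Put $e(\xi,g)=\inf\{Y_0:(Y,Z)\in\mathcal A(\xi,g)\}$, with $\inf\emptyset=\infty$.

**Theorem 3.** *Let $C$ be continuous. Let $0\le g^n\uparrow g$, where each $g^n$ is jointly lsc in $(y,z)$ and satisfies (NULL). Let $\xi^n\uparrow\xi<\infty$, with $(\xi^1)^-\in L^1$. Then*
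$$e(\xi^n,g^n)\uparrow e(\xi,g).$$
*Thus $\mathcal A(\xi,g)\ne\emptyset$ if and only if $\sup_ne(\xi^n,g^n)<\infty$. In that case the minimal value processes satisfy $Y^n_t\uparrow Y_t$ for all $t$, a.s.*

**Theorem 4.** *In the Brownian case, let $g=g(z)$ be a Borel function $\mathbb R^d\to(-\infty,\infty]$.*

*(a) Every nonempty $\mathcal S(L,g)$ has a minimal element if and only if $g$ is lsc and $\inf_z g(z)/(1+|z|^2)>-\infty$.*

*(b) Suppose $g\ge0$. Every nonempty $\mathcal A(\xi,g)$ with $\xi^-\in L^1$ has a minimal element if and only if $g$ is lsc.*

The threshold in (a) concerns only the negative part of $g$. It differs from the quadratic threshold of Delbaen, Hu and Bao [4], which concerns exact solutions for positive convex generators.

## 3. The minimum of two supersolutions

Call $(Y,Z,G)$ a *triple* if $Y$ is adapted and càdlàg, $Z\in\mathcal L(M)$, $G$ is real and predictable with $|G|\bullet C_T<\infty$, and
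$$K:=Y_0-Y-G\bullet C+Z\bullet M\tag{1}$$
is increasing. Then $Y$ is a semimartingale with $Y^c=Z\bullet M^c$. Supersolutions correspond to triples with $G=g(Y_-,Z)$, $P\otimes dC$-a.e.

**Lemma 5.** *If $(Y^1,Z^1)$ and $(Y^2,Z^2)$ are supersolutions, then so is*
$$(Y,Z)=\big(Y^1\wedge Y^2,\ (1-h)Z^1+hZ^2\big),\qquad h=1_{\{Y^1_->Y^2_-\}}.$$

*Proof.* By the Tanaka–Meyer formula [15, Ch. IV],
$$(Y^1-Y^2)^+=(Y^1_0-Y^2_0)^++h\bullet(Y^1-Y^2)+V$$
with $V$ increasing. Hence $Y=Y_0+(1-h)\bullet Y^1+h\bullet Y^2-V$.

The pair $(Y_-,Z)$ equals $(Y^1_-,Z^1)$ on $\{h=0\}$ and $(Y^2_-,Z^2)$ on $\{h=1\}$. So the process (1), with $G=g(Y_-,Z)$, equals $(1-h)\bullet K^1+h\bullet K^2+V$. This is increasing. ∎

## 4. A closure theorem

Let $\mathbb D=\{jT2^{-k}:k\ge0,\ 0\le j\le2^k\}$. The *regularization* of a process $\bar Y$ is given by
$$Y_t=\lim_{s\in\mathbb D,\ s>t,\ s\to t}\bar Y_s\quad(t<T),\qquad Y_T=\bar Y_T.$$
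The regularization of a supermartingale exists and is a càdlàg supermartingale [13, Prop. 1.3.14].

The next result involves no generator.

**Proposition 6.** *Let $(Y^n,Z^n,G^n)$ be triples with $|Y^n|\le S$ for a locally integrable increasing process $S$. Assume one of the following, where the inequalities for $G^n$ hold $P\otimes dC$-a.e.*

*(a) $Y^n$ is monotone in $n$, and $G^n\ge0$.*

*(b) $Y^n$ is nonincreasing in $n$, and $G^n\ge-\alpha^R-\kappa_R(Z^n)^\top cZ^n$ on $\{|Y^n_-|\le R\}$ for all $n$ and $R$, with $\alpha^R,\kappa_R$ as in (QB).*

*Put $\bar Y=\lim Y^n$ and $\hat Y=\lim Y^n_-$. Then:*

*(i) The regularization $Y$ of $\bar Y$ exists and is càdlàg. It satisfies $Y\le\bar Y$ and $\hat Y\le Y_-$. Almost surely, $\hat Y=Y_-$ at all but countably many times. If $Y^n$ is nonincreasing in $n$, then $\hat Y=Y_-$ at all times.*

*(ii) There are a triple $(Y,Z,G)$, null processes $\theta^n$, and predictable $\mathbb N$-valued processes $n_1<n_2<\cdots$ such that*
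$$(Z^{n_k}+\theta^{n_k},\,G^{n_k})\to(Z,G)\qquad P\otimes dC\text{-a.e.},$$
*and $Z^{n_k}\cdot\Delta M\to Z\cdot\Delta M$ outside an evanescent set.*

*Proof.* **Step 0: localization.** It suffices to treat the stopped triples
$$\big((Y^n)^{\tau},\ Z^n1_{(0,\tau]},\ G^n1_{(0,\tau]}\big)$$
for $\tau$ in a localizing sequence $(\tau_j)$.

Indeed, (i) then follows because stopping changes nothing on $\{\tau=T\}$. For (ii), the regularized limit of the stopped sequence is $Y$ on $[0,\tau)$ and $\bar Y_\tau$ on $[\tau,T]$. Replacing it by $Y^\tau$ adds the downward jump $Y_\tau-\bar Y_\tau$, which preserves the triple property. Now paste the resulting $Z,G,\theta^n,n_k$ over the intervals $(\tau_{j-1},\tau_j]$, with $\tau_0=0$.

We therefore assume $\bar s:=E[S_T]<\infty$. Steps 1–6 treat case (a), where we may take $G^n\ge0$ everywhere.

**Step 1: the limit process.** Let $K^n$ be given by (1), and put $V^n=G^n\bullet C+K^n$. The local martingale $Z^n\bullet M=Y^n-Y^n_0+V^n$ is at least $-2S_T$, so it is a supermartingale. Hence $E[V^n_T]\le2\bar s$.

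It follows that $Z^n\bullet M$ has an integrable supremum, so it is an $\mathcal H^1$ martingale. Thus $Y^n$ is a supermartingale, and for stopping times $\sigma\le\tau\le T$,
$$E[V^n_\tau-V^n_\sigma]=E[Y^n_\sigma-Y^n_\tau].\tag{2}$$

By dominated convergence, $\bar Y$ is a supermartingale. Its regularization satisfies $|Y|\le S_T$ and has a Doob–Meyer decomposition
$$Y=Y_0+N-A,\qquad N\in\mathcal H^1,\quad E[A_T]\le2\bar s.$$

For a stopping time $\sigma\le T$, let $\sigma^k$ be the first multiple of $T2^{-k}$ strictly after $\sigma$, capped at $T$. Then $\bar Y_{\sigma^k}\to Y_\sigma$. Optional sampling for $Y^n$ gives $\bar Y_\sigma\ge E[\bar Y_{\sigma^k}\mid\mathcal F_\sigma]$ in the limit. Hence $\bar Y_\sigma\ge Y_\sigma$, and the optional section theorem gives $\bar Y\ge Y$.

Next let $\tau$ be a predictable time with values in $(0,T]$, and let $\sigma<\tau$ be a stopping time. Optional sampling along a sequence announcing $\tau$ gives
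$$Y^n_{\sigma^k}\ge E[Y^n_{\tau-}\mid\mathcal F_{\sigma^k}]\quad\text{on }\{\sigma^k<\tau\}.$$
Multiply by $1_{\{\sigma^k<\tau\}}$, condition on $\mathcal F_\sigma$, and let $n\to\infty$ and then $k\to\infty$. This gives $Y_\sigma\ge E[\hat Y_\tau\mid\mathcal F_\sigma]$. Letting $\sigma$ run through a sequence announcing $\tau$ yields $Y_{\tau-}\ge\hat Y_\tau$, since $\hat Y$ is predictable. By the predictable section theorem, $Y_-\ge\hat Y$.

If $Y^n$ is nonincreasing in $n$, then $Y\le Y^n$ for all $n$, so also $Y_-\le\hat Y$. In either case, set
$$\rho=\bar Y-Y\ge0,\qquad\lambda=Y_--\hat Y\ge0.$$
Then, pointwise,
$$\Delta Y^n\to\Delta Y+\rho+\lambda.\tag{3}$$

**Step 2: a reference measure.** Enumerate the increasing processes $t$, $C$, $[Y]$, $[M^1],\dots,[M^d]$, $K^1,K^2,\dots$ as $(U^j)$, all starting from $0$. Put $B=\sum_j2^{-j}\arctan U^j$. Then $B$ is bounded and increasing, and $dU^j\ll dB$ for each $j$.

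Let $m=P\otimes dB$, a finite measure on the optional $\sigma$-field of $\Omega\times(0,T]$. A dot denotes an optional density with respect to $dB$ [10, I.3.13]. We write $E_{\mathcal P}$ for conditional expectation under $m$ given the predictable $\sigma$-field.

The thin set $J=\{\Delta B>0\}$ contains all jumps of $C$, $M$, $Y$, $K^n$ and $Y^n$. Off $J$ we have $Y=Y_-\ge\hat Y=\bar Y\ge Y$. So $\rho=\lambda=0$ off $J$, which completes the proof of (i).

An optional $m$-null set is $P\otimes dC$-null and meets $J$ in an evanescent set. Quotients by $\Delta B$ are defined to be $0$ off $J$.

**Step 3: the continuous martingale parts.** Let $\Sigma$ be a positive semidefinite version of the $dB$-density of the bracket matrix of $(Y^c,M^c)$, chosen to vanish on $J$. Put
$$q(z)=(1,-z^\top)\,\Sigma\,(1,-z^\top)^\top.$$
Then $D^n=Y^n-Y$ satisfies $\langle(D^n)^c\rangle=q(Z^n)\bullet B$.

Given $\varepsilon>0$, choose a convex $f\in C^2(\mathbb R)$ with $|f'|\le2\varepsilon$ and with $f''\ge1$ on $[-\varepsilon,\varepsilon]$. The jump terms in Itô's formula for $f(D^n)$ are nonnegative. Therefore
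$$\tfrac12\int_0^T1_{\{|D^n_-|\le\varepsilon\}}\,q(Z^n)\,dB\le f(D^n_T)-f(D^n_0)-f'(D^n_-)\bullet D^n_T.$$
Here $D^n=D^n_0+(Z^n\bullet M-N)-V^n+A$, and the martingale term is in $\mathcal H^1$. Taking expectations gives
$$\int1_{\{|D^n_-|\le\varepsilon\}}\,q(Z^n)\,dm\le4\varepsilon\,E[4S_T+V^n_T+A_T]\le32\,\varepsilon\bar s.$$

Off $J$ we have $D^n_-\to0$, and on $J$ we have $q=0$. Hence $\limsup_n\int(q(Z^n)\wedge1)\,dm\le32\,\varepsilon\bar s$. As $\varepsilon$ is arbitrary, $q(Z^n)\to0$ in $m$-measure. After passing to a deterministic subsequence,
$$q(Z^n)\to0\qquad m\text{-a.e.}\tag{4}$$

**Step 4: the drifts.** Put $a^n=E_{\mathcal P}[\dot V^n]$ and $\ell=\liminf_na^n$. We claim that, for every predictable set $H$,
$$\int_H\ell\,dm+E\sum_t1_H(t)\rho_t\le E[1_H\bullet A_T].\tag{5}$$

Let $\sigma\le\tau\le T$ be stopping times. Fatou's lemma and (2) give
$$\int_{(\sigma^k\wedge\tau,\tau]}\ell\,dm\le E\big[(\bar Y_{\sigma^k}-\bar Y_\tau)1_{\{\sigma^k<\tau\}}\big].$$
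Letting $k\to\infty$, we obtain
$$\int_{(\sigma,\tau]}\ell\,dm+E[\rho_\tau1_{\{\sigma<\tau\}}]\le E[Y_\sigma-Y_\tau]=E[A_\tau-A_\sigma].\tag{6}$$

Let $(\pi_j)$ be stopping times whose graphs exhaust $J$. Subdivide $(\sigma,\tau]$ at the times $(\pi_j\vee\sigma)\wedge\tau$, $j\le r$, arranged in increasing order. Sum (6) over the pieces and let $r\to\infty$. Since $\rho\ge0$ and $\rho$ vanishes off $J$, this proves (5) for $H=(\sigma,\tau]$.

In particular, both sides of (5) are finite measures in $H$. Finite disjoint unions of such intervals form an algebra generating the predictable $\sigma$-field. The monotone class theorem now gives (5) in general. It also follows that $\ell<\infty$ $m$-a.e.

**Step 5: selecting the control.** Let $w$ be a positive semidefinite optional density of $[M]$ with respect to $B$, and put $v=E_{\mathcal P}[w/(1+\operatorname{tr}w)]$. The orthogonal projection onto the range of $v$,
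$$\Pi=\lim_{r\to\infty}v\,(v+r^{-1}\mathrm{Id})^{-1},$$
is predictable. For predictable $\theta$ we have $\theta^\top v\theta=E_{\mathcal P}[\theta^\top w\theta/(1+\operatorname{tr}w)]$. Hence
$$\theta\text{ is null}\iff\Pi\theta=0\quad m\text{-a.e.}\tag{7}$$

Thus $\theta^n=\Pi Z^n-Z^n$ is null. Replacing $Z^n$ by $\Pi Z^n$ affects neither $Z^n\bullet M$ nor (4). So we assume $Z^n=\Pi Z^n$ from now on.

The predictable set $\{E_{\mathcal P}[\dot C\wedge1]=0\}$ is $P\otimes dC$-null, and we set $G^n=0$ there. We have $G^nE_{\mathcal P}[\dot C\wedge1]\le a^n$. So, at $m$-almost every point, $G^n$ is bounded along any subsequence along which $a^n$ is bounded.

Any sequence $(u^n)$ of predictable $[-\infty,\infty]$-valued processes converges pointwise to its lower limit along predictable indices. Indeed, take $n_0=0$ and
$$n_k=\min\{n>n_{k-1}:|\arctan u^n-\arctan\liminf_iu^i|<1/k\}.$$
Apply this first to $a^n$. Then refine the indices by applying it successively to $G^n$, to $|Z^n|$, and to each coordinate of $Z^n/(1+|Z^n|)$. We obtain predictable indices $n_k$ along which all these sequences converge, with $a^{n_k}\to\ell$ and $G^{n_k}\to G$, where $G<\infty$ $m$-a.e.

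Since $\dot K^n\ge\Delta K^n/\Delta B$ and the sets $\{n_k=n\}$ are predictable,
$$E_{\mathcal P}\Big[G^{n_k}\dot C+\frac{\Delta K^{n_k}}{\Delta B}\Big]\le a^{n_k}.\tag{8}$$
Here $\Delta K^{n_k}$ denotes the value at the index $n=n_k$ of
$$\Delta K^n=Z^n\cdot\Delta M-\Delta Y^n-G^n\Delta C\ge0.\tag{9}$$

We show that the predictable set $\Gamma=\{|Z^{n_k}|\to\infty\}$ is $m$-null. Put
$$\theta=1_\Gamma\lim_k\frac{Z^{n_k}}{1+|Z^{n_k}|}.$$
Then $|\theta|=1_\Gamma$ and $\Pi\theta=\theta$.

Dividing $q(Z^{n_k})$ by $(1+|Z^{n_k}|)^2$ and using (4) gives $\int\theta^\top d\langle M^c\rangle\,\theta=0$.

By (3) and (9), $\Delta K^{n_k}/(1+|Z^{n_k}|)\to\theta\cdot\Delta M$ $m$-a.e. on $\Gamma$. In particular $\theta\cdot\Delta M\ge0$. Divide (8) by $1+|Z^{n_k}|$ and apply the conditional Fatou lemma on $\Gamma$. Since $\ell<\infty$, this gives $E_{\mathcal P}[\theta\cdot\Delta M/\Delta B]=0$. Hence $\theta\cdot\Delta M=0$.

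So $\theta$ is null. By (7), $\theta=\Pi\theta=0$ $m$-a.e., and therefore $m(\Gamma)=0$.

It follows that $Z^{n_k}$ converges $m$-a.e. to a finite predictable limit $Z$. Set $Z=0$ and $G=0$ on the predictable $m$-null set where either limit fails to be finite. The convergences asserted in (ii) now hold, and (4) gives
$$q(Z)=0\qquad m\text{-a.e.}\tag{10}$$

**Step 6: $(Y,Z,G)$ is a triple.** Put $\delta=Z\cdot\Delta M-\Delta Y-G\Delta C$, which vanishes off $J$. By (3) and (9), $\Delta K^{n_k}\to\delta-\rho-\lambda$. Thus $\delta\ge\rho+\lambda\ge0$. We claim that, for every predictable $H$,
$$E\Big[(1_HG)\bullet C_T+\sum_t1_H(t)\delta_t\Big]\le E[1_H\bullet A_T].\tag{11}$$
Since $\lambda$ is predictable, it suffices to consider two cases.

Suppose $H\subset\{\lambda=0\}$. The conditional Fatou lemma in (8) gives
$$E_{\mathcal P}\big[G\dot C+(\delta-\rho-\lambda)/\Delta B\big]\le\ell.$$
Integrate over $H$, add $E\sum_t1_H(t)\rho_t$ to both sides, and use (5). This gives (11).

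Suppose $H\subset\{\lambda>0\}$. Then $H$ is predictable and thin, so it is a countable disjoint union of graphs of predictable times $\pi$ [10, I.2.23]. On $\{\pi\le T\}$,
$$0\le(G\Delta C+\delta)_\pi=Z_\pi\cdot\Delta M_\pi-\Delta N_\pi+\Delta A_\pi.$$
The jump of a local martingale at $\pi$ has generalized conditional expectation zero given $\mathcal F_{\pi-}$ [10, I.2.31]. Hence $E[(G\Delta C+\delta)_\pi\mid\mathcal F_{\pi-}]=\Delta A_\pi$. Summing over the graphs gives (11), with equality.

By (11), the process
$$X=Y+G\bullet C+\sum_{s\le\cdot}\delta_s$$
is a càdlàg supermartingale with integrable supremum. It satisfies $\Delta X=Z\cdot\Delta M$ and $X^c=Y^c$. Let $X=X_0+N'-A'$ be its Doob–Meyer decomposition.

Fix $r$ and put $h=1_{\{|Z|\le r\}}$. The semimartingale $h\bullet X-(hZ)\bullet M$ has no jumps, and by (10) its continuous martingale part vanishes. So it is continuous and of finite variation. Adding $h\bullet A'$ shows that the local martingale $h\bullet N'-(hZ)\bullet M$ is predictable and of finite variation. It is therefore zero.

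Consequently $\int hZ^\top d[M]\,Z=h\bullet[N']\le[N']$. Letting $r\to\infty$ gives $Z\in\mathcal L(M)$ and then $Z\bullet M=N'$. The process (1) is thus
$$K=A'+\sum_{s\le\cdot}\delta_s,$$
which is increasing. This proves case (a).

**Step 7: case (b).** A predictable increasing process is locally bounded. By Step 0, we may therefore assume that the triples are stopped at a time $\tau$ such that, for some $R$:

* $|Y^n_-|\le R$ on $(0,\tau]$ for all $n$;
* $\alpha\bullet C$ is bounded, where $\alpha=\alpha^R1_{(0,\tau]}$.

Choose a continuous compactly supported $\chi\ge0$ that equals $\kappa_R$ on $[-R,R]$. Define $\varphi$ by
$$\varphi(0)=0,\qquad\varphi'(y)=\exp\Big(-2\int_{-\infty}^y\chi(x)\,dx\Big).$$
Then $\varphi$ is a concave increasing $C^2$ bijection of $\mathbb R$, with $0<\inf\varphi'\le\varphi'\le1$ and $\varphi''=-2\chi\varphi'$.

Consider any semimartingale $Y$, any $Z\in\mathcal L(M)$ with $Y^c=Z\bullet M^c$, and any predictable $G$ with $|G|\bullet C_T<\infty$. Put $p=\varphi'(Y_-)$ and
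$$\tilde Y=\varphi(Y)-\alpha\bullet C,\qquad\tilde Z=pZ,\qquad\tilde G=p\,\big(G+\chi(Y_-)Z^\top cZ\big)+\alpha.\tag{12}$$
By Itô's formula, the corresponding processes (1) satisfy
$$\tilde K=p\bullet K+\Lambda,\qquad\Lambda=\sum_{s\le\cdot}\big(p_s\Delta Y_s-\Delta\varphi(Y)_s\big).\tag{13}$$
By concavity, $\Lambda$ is a pure jump increasing process.

Apply this to $(Y^n,Z^n,G^n)$, with $p^n=\varphi'(Y^n_-)$. The transforms are triples, $\tilde Y^n$ is nonincreasing in $n$, and $\tilde G^n\ge(1-p^n)\alpha\ge0$. Case (a) yields a triple $(\tilde Y,\tilde Z,\tilde G)$, null processes $\tilde\theta^n$, and indices $n_k$.

Statement (i) transfers to $Y=\varphi^{-1}(\tilde Y+\alpha\bullet C)$. In particular $Y^n_-\to Y_-$ and $p^n\to p=\varphi'(Y_-)$ at all times.

Define $Z$ and $G$ by solving (12), and put $\theta^n=\tilde\theta^n/p^n$. Since $1/p$ is bounded, $Z\in\mathcal L(M)$ and $|G|\bullet C_T<\infty$. Each $\theta^n$ is null, so $c\theta^n=0$ $P\otimes dC$-a.e. Therefore
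$$G^n=\frac{\tilde G^n-\alpha}{p^n}-\chi(Y^n_-)\,(Z^n+\theta^n)^\top c\,(Z^n+\theta^n)\qquad P\otimes dC\text{-a.e.}$$
All the convergences in (ii) now follow from those of the transformed sequence.

It remains to show that $K$ is increasing. By Itô's formula, $Y$ is a semimartingale with $Y^c=p^{-1}\bullet\tilde Y^c=Z\bullet M^c$. So (13) applies, and $K=p^{-1}\bullet(\tilde K-\Lambda)$. Hence $K$ has finite variation and its continuous part is increasing. Finally, (3), (9) and the convergences in (ii) give
$$\Delta K=\lim_k\Delta K^{n_k}+(\bar Y-Y)\ge0.$$
Thus $K$ is increasing. ∎

## 5. Existence and stability

**Proof of Theorem 1.** For each $t\in\mathbb D$, the essential infimum of $\{Y'_t:(Y',Z')\in\mathcal S(L,g)\}$ is the infimum over a countable subfamily. Enumerate the union of these subfamilies and take successive minima, using Lemma 5. This gives $(Y^n,Z^n)\in\mathcal S(L,g)$, nonincreasing in $n$, whose limit $\bar Y_t$ is the essential infimum for every $t\in\mathbb D$.

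Let $G^n$ be a real predictable version of $g(Y^n_-,Z^n)$. We have
$$L\le Y^n\le Y^1\le Y^1_0+|G^1|\bullet C+Z^1\bullet M.$$
The process $|G^1|\bullet C$ is locally bounded, and the running supremum of a local martingale is locally integrable. Together with (QB), this shows that Proposition 6(b) applies. Let $(Y,Z,G)$ be the resulting triple.

By part (i), $Y^{n_k}_-\downarrow Y_-$. By (LSC) and (NULL), $P\otimes dC$-a.e.,
$$g(Y_-,Z)\le\liminf_kg\big(Y^{n_k}_-,Z^{n_k}+\theta^{n_k}\big)=\lim_kG^{n_k}=G.$$
By (QB), $\int_0^Tg(Y_-,Z)^-\,dC<\infty$, because the paths of $Y$ are bounded. Hence $(Y,Z)$ is a supersolution.

For any $(Y',Z')\in\mathcal S(L,g)$, we have $L\le\bar Y\le Y'$ on $\mathbb D$, a.s. Right-continuity gives $L\le Y\le Y'$. So $(Y,Z)$ is a minimal element. If $M$ is continuous, then $Z\bullet M=Y^c$ is determined by $Y$. ∎

**Proof of Corollary 2.** Put $L_t=-E[\xi^-\mid\mathcal F_t]$ for $t<T$, and $L_T=\xi$. This is an obstacle.

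If $(Y,Z)\in\mathcal A(\xi,g)$, then $Y_t\ge-\xi^--\int_{(t,T]}Z\,dM$. Conditioning on $\mathcal F_t$ gives $Y\ge L$.

Conversely, if $(Y,Z)\in\mathcal S(L,g)$, then $Z\bullet M\ge-E[\xi^-\mid\mathcal F_\cdot]-Y_0$. A local martingale bounded below by a martingale is a supermartingale.

Thus $\mathcal A(\xi,g)=\mathcal S(L,g)$, and Theorem 1 applies. ∎

**Remark.** The normalization can also be removed from the variants in [9].

* Suppose, in the Brownian case, that $g\ge a\cdot z-b$. Assume that the stochastic exponential of $a\bullet W$ defines a probability $P^a\sim P$, and that $\xi^-$ and $\int_0^Tb\,ds$ are $P^a$-integrable. Apply Corollary 2 under $P^a$ to the value processes $Y-\int b\,ds$. The driver is $W-\int a\,ds$, and the generator is $g(y+\int_0^\cdot b\,ds,z)-a\cdot z+b\ge0$.
* Suppose, in Corollary 2, that $\sup_tE[\xi^-\mid\mathcal F_t]\in L^1$ and that some element of $\mathcal A(\xi,g)$ has $Z'\bullet M\in\mathcal H^1$. Then the minimal $Y$ has an integrable supremum. The argument at the start of Step 1 gives $Z\bullet M\in\mathcal H^1$.

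**Proof of Theorem 3.** We have
$$\mathcal A(\xi,g)\subset\mathcal A(\xi^{n+1},g^{n+1})\subset\mathcal A(\xi^n,g^n).$$
So we may assume $\sup_ne(\xi^n,g^n)<\infty$. Let $(Y^n,Z^n)$ be the minimal elements given by Corollary 2.

The $Y^n$ are supermartingales, nondecreasing in $n$, with bounded initial values. By monotone convergence, $\bar Y=\lim Y^n$ is a supermartingale. Its regularization $Y$ is a càdlàg supermartingale, and $Y^1\le Y^n\le Y$ by right-continuity.

Hence Proposition 6(a) applies, with $S=\sup_{s\le\cdot}(|Y^1_s|+|Y_s|)$ and $G^n=g^n(Y^n_-,Z^n)$. It yields a triple $(Y,Z,G)$ and the inequality $Y\le\bar Y$. Therefore $Y=\bar Y$.

Since $C$ is continuous, $Y^n_-\to Y_-$ $P\otimes dC$-a.e. Thus, for each fixed $r$,
$$g^r(Y_-,Z)\le\liminf_kg^r\big(Y^{n_k}_-,Z^{n_k}+\theta^{n_k}\big)\le\lim_kG^{n_k}=G\qquad P\otimes dC\text{-a.e.}$$
Letting $r\to\infty$ shows that $(Y,Z)$ is a supersolution for $g$.

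Also $Y_T\ge\xi$, and $Z\bullet M\ge Y^1-Y_0$ is bounded below by a martingale. So $(Y,Z)\in\mathcal A(\xi,g)$. Every value process in this set dominates each $Y^n$, and hence dominates $Y$. ∎

## 6. Sharpness

Throughout this section we are in the Brownian case.

**Lemma 7.** *Let $(b_k,u_k)\in\mathbb R\times\mathbb R^d$ satisfy, for every $\eta>0$,*
$$P\Big(\min_{t\le T}(b_kt+u_k\cdot W_t)\le-\eta\Big)\to0.$$
*For each $t_0\in[0,T)$ and $\varepsilon>0$, there is a predictable index process $k(t)$, taking finitely many values on almost every path, such that*
$$D_t:=\varepsilon+\int_{t_0}^tb_{k(s)}\,ds+\int_{t_0}^tu_{k(s)}\,dW_s>0\qquad(t_0\le t\le T).$$

*Proof.* Choose $k_j$ so that the displayed probability, with $\eta=\varepsilon2^{-j}$, is at most $2^{-j}$. Put $\tau_0=t_0$. Use the index $k_j$ from time $\tau_{j-1}$ until the first time $\tau_j$ at which $D=\varepsilon2^{-j}$.

By the strong Markov property, $P(\tau_j\le T)\le2^{-j}$. So almost surely there are only finitely many switches up to time $T$, and $D$ stays positive. ∎

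**Proof of Theorem 4.** Sufficiency follows from Theorem 1 and Corollary 2. We prove necessity.

*The quadratic bound in (a).* Suppose there are $z_k$ with $g(z_k)\le-k(1+|z_k|^2)$. Put $b_k=-g(z_k)/2$ and $u_k=z_k$. The probability in Lemma 7 is zero if $u_k=0$. Otherwise it is at most
$$\exp(-2b_k\eta/|u_k|^2)\le e^{-k\eta}.$$

Let $L_t=0$ for $t<T$, and $L_T=1$. Fix $t_0<T$ and $\varepsilon>0$. Discard the finitely many $k$ with $b_k<1/(T-t_0)$. Let $D'$ and $D$ be the processes from Lemma 7, started at times $0$ and $t_0$ respectively. Define
$$Y_t=\varepsilon+D'_t\quad(t<t_0),\qquad Y_t=D_t+\frac{t-t_0}{T-t_0}\quad(t\ge t_0).$$

While the index $k$ is in use, the control is $z_k$ and the drift of $Y$ is at most $2b_k=-g(z_k)$. The only possible jump, at $t_0$, is downward. So $Y$ is the value process of an element of $\mathcal S(L,g)$, and $Y_{t_0}=\varepsilon$.

A minimal element would therefore vanish on $[0,T)$ and be at least $1$ at $T$. This is impossible, because Brownian supersolutions have no upward jumps.

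*Lower semicontinuity in (a).* We may now assume the quadratic bound. Suppose that
$$a:=\liminf_{z\to z_0}g(z)<g(z_0).$$
Then $a$ is finite. Choose $z_k\to z_0$ with $g(z_k)$ finite and $g(z_k)\to a$. Lemma 7 applies with $t_0=0$, $b_k=a-g(z_k)$ and $u_k=z_k-z_0$. Put
$$Y^*_t=z_0\cdot W_t+a(T-t).$$
Then $(Y^*+D,\,z_{k(\cdot)})$ is a supersolution above $Y^*$, with initial value $Y^*_0+\varepsilon$.

For general $t_0<T$, use $Y^*+\varepsilon+D'$ before $t_0$ and restart at $t_0$, as above. This gives a supersolution above $Y^*$ whose value at $t_0$ is $Y^*_{t_0}+\varepsilon$. We may also lower the terminal value to $Y^*_T$ by a downward jump.

So a minimal element of $\mathcal S(Y^*,g)$ would have value process $Y^*$. Its control would be $z_0$, and the supersolution inequality would force $g(z_0)\le a$. This is a contradiction.

*Lower semicontinuity in (b).* Let $g\ge0$, keep $z_0$, $a$ and $Y^*$ as above, and take $\xi=z_0\cdot W_T$. The supersolutions just constructed satisfy $Z\bullet W\ge z_0\cdot W-Y_0$, so they belong to $\mathcal A(\xi,g)$.

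Suppose $(Y,Z)$ is minimal in $\mathcal A(\xi,g)$. Then $z_0\cdot W\le Y\le Y^*$. Hence $X=Y-Y^*$ is bounded and nonpositive, and $X_T=0$.

Fix $\eta>0$. Since $g\ge0$ everywhere and $g\ge a-\eta$ near $z_0$, there is a constant $r$ with
$$g(z)\ge a-\eta-r|z-z_0|\qquad\text{for all }z.$$
Let $\gamma=r(Z-z_0)/|Z-z_0|$, with $\gamma=0$ where $Z=z_0$. By the supersolution inequality, the process
$$X_t-\eta t-\int_0^t(Z_s-z_0)\cdot(dW_s+\gamma_s\,ds)$$
is nonincreasing.

As $\gamma$ is bounded, Girsanov's theorem gives an equivalent probability under which $X_t-\eta t$ is a local supermartingale. It is bounded, so it is a supermartingale, and therefore $X_t\ge-\eta T$.

Letting $\eta\downarrow0$ gives $Y=Y^*$. As before this forces $g(z_0)\le a$, a contradiction. ∎

Necessity is claimed only for Brownian generators depending on $z$ alone. For drivers with jumps, (QB) involves only the continuous martingale part, and we do not claim that it is optimal there.

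## References

1. L. Boccardo, F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations. *Nonlinear Anal.* 19 (1992).
2. C. Czichowsky, W. Schachermayer, Strong supermartingales and limits of nonnegative martingales. *Ann. Probab.* 44 (2016). arXiv:1312.2024.
3. C. Czichowsky, M. Schweizer, Closedness in the semimartingale topology for spaces of stochastic integrals with constrained integrands. *Séminaire de Probabilités* XLIII (2011).
4. F. Delbaen, Y. Hu, X. Bao, Backward SDEs with superquadratic growth. *Probab. Theory Related Fields* 150 (2011). arXiv:0902.3316.
5. S. Drapeau, G. Heyne, M. Kupper, Minimal supersolutions of convex BSDEs. *Ann. Probab.* 41 (2013), 3973–4001.
6. S. Drapeau, M. Kupper, E. Rosazza Gianin, L. Tangpi, Dual representation of minimal supersolutions of convex BSDEs. *Ann. Inst. H. Poincaré Probab. Statist.* 52 (2016). arXiv:1308.1275.
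7. B. Elmansouri, M. El Otmani, Minimal supersolution of BSDEs driven by continuous martingales in a general filtration. *J. Stoch. Anal.* 6 (2025), no. 3, Article 3.
8. H. Föllmer, D. Kramkov, Optional decompositions under constraints. *Probab. Theory Related Fields* 109 (1997).
9. G. Heyne, M. Kupper, C. Mainberger, Minimal supersolutions of BSDEs with lower semicontinuous generators. *Ann. Inst. H. Poincaré Probab. Statist.* 50 (2014), 524–538. arXiv:1110.3254.
10. J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, 2003.
11. Yu. Kabanov, C. Stricker, A teachers' note on no-arbitrage criteria. *Séminaire de Probabilités* XXXV (2001).
12. M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth. *Ann. Probab.* 28 (2000).
13. I. Karatzas, S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, 1991.
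14. S. Peng, Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob–Meyer's type. *Probab. Theory Related Fields* 113 (1999).
15. P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed. Springer, 2004.
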